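\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{dualbkr}{Dual BKR inequality}

\newcommand{\bit}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\arraystretch}{1.5}

\title{The Sharp Error Threshold in Tardos's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an inspector who must accept or reject an item on the basis of independent binary tests, and who has two imperfect rule books. One lists combinations of at most $k$ test results that call for acceptance. The other lists combinations of at most $k$ results that call for rejection. Either book, used alone, gives the wrong verdict with probability at most $\delta$. How reliable can the inspector be with a number of tests that is polynomial in $k$? Tardos conjectured in 1989 that small $\delta$ allows small error. Smyth proved this in 2002, with error $O(\delta^{1/3})$ and $O(k^2/\delta)$ tests. We show that the exact threshold is $(1+\sqrt2)\delta$. For every $\gamma\in(0,1]$, error $(1+\gamma)(1+\sqrt2)\delta$ is achievable with $O(k^2/\gamma)$ tests, however small $\delta$ is. Any error below $\min\{(1+\sqrt2)\delta,1/2\}$ can require $\Omega(2^k)$ tests. We also find the threshold when the two books have different error rates, and give a linear bound for any number of verdicts. The latter argument proves Rudich's conjecture for every $\varepsilon<1/2$.
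\end{abstract}

\section{Introduction}

An inspector can run $n$ binary tests on an item, and their outcomes determine whether the item ought to be accepted. The inspector has a book of acceptance rules, each involving at most $k$ tests, and a book of rejection rules, each involving at most $\ell$ tests. The books may be very long. The inspector would like to run a few tests, one after another, and then give a verdict.

If both books are exactly right, $k\ell$ tests suffice. An acceptance rule and a rejection rule can never apply to the same item, so any two such rules that are still possible share a test that has not yet been run. Running all tests of one acceptance rule therefore shortens every rejection rule that remains possible, and this can happen only $\ell$ times. The argument is due to Blum and Impagliazzo~\cite{BI}, Hartmanis and Hemachandra~\cite{HH}, and Tardos~\cite{Tardos}. It breaks down if the books are only usually right, because two opposite rules may then have no test in common.

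Formally, let $\mu$ be a product distribution on $\bit^n$ and let $f\colon\bit^n\to\bit$. The \emph{approximate decision tree complexity} $D_\varepsilon(f)$ is the least depth of a decision tree that disagrees with $f$ with probability at most $\varepsilon$. The \emph{approximate certificate complexity} $C_\delta(f)$ is the least $k\ge1$ for which there are a DNF $g$ and a CNF $h$, both of width at most $k$, with
\[
 \mu(f\ne g)\le\delta\qquad\text{and}\qquad\mu(f\ne h)\le\delta .
\]
The terms of $g$ are the acceptance rules, and the negated clauses of $h$ are the rejection rules. Both formulas may err in both directions. The problem is to determine the pairs $(\delta,\varepsilon)$ for which $D_\varepsilon(f)$ is bounded by a polynomial in $C_\delta(f)$.

Tardos~\cite{Tardos} conjectured that such a bound holds when $\delta$ is small enough. His aim was to explain why it is hard to separate $\mathsf{NP}\cap\mathsf{coNP}$ from $\mathsf P$ with a random oracle. Smyth~\cite{Smyth} proved the conjecture. In the form stated by Aaronson and Ambainis~\cite{AA}, his bound for the uniform distribution is
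\begin{equation}\label{eq:smyth}
 D_\varepsilon(f)=O\bigl(C_{\varepsilon^3/30}(f)^2/\varepsilon^3\bigr).
\end{equation}
This bound loses a cube root in the error, and it improves on random guessing only when $\delta<1/240$. Its depth also grows polynomially in $1/\varepsilon$. So it does not give a shallow tree with exponentially small error, even if both formulas have exponentially small error. We know of no later improvement of the error in~\eqref{eq:smyth}.

Smyth's proof rests on the dual BKR inequality of Kahn, Saks and Smyth~\cite{KSS}, which builds on Reimer's proof~\cite{Reimer} of the van den Berg--Kesten conjecture~\cite{BK}. Kahn et al.\ used their inequality to prove a related conjecture of Rudich~\cite{Rudich}, which arose in the study of one-way permutations. It asserts that there are $\varepsilon,\theta>0$ with the following property. If exactly one term of a DNF is satisfied with probability at least $1-\varepsilon$, then for some term $t$, with probability at least $\theta$, either $t$ or a term sharing a variable with $t$ is satisfied. The bound stated in~\cite{KSS} is $\theta=1-\varepsilon-4\varepsilon/(1-\varepsilon)$, which is positive for $\varepsilon<3-2\sqrt2\approx0.172$.

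Shallow trees for product distributions have also been obtained from other hypotheses. Harsha, Jain and Radhakrishnan~\cite{HJR} and Gavinsky et al.~\cite{Gavinsky} give quadratic bounds in terms of the partition and corruption bounds. Those measures limit the error of individual subcubes, or count errors with multiplicity. In our setting every term of $g$ may be wrong on most of the inputs that satisfy it, since the errors of different terms can coincide. Turturean's recent proof of the Aaronson--Ambainis conjecture (see Blanc et al.~\cite{BDST}) uses an average-case inequality for fractional certificates, but those certificates are required to be valid. Fleming et al.~\cite{Fleming} use a robust version of the exact argument for disjoint DNFs in their study of total search problems relative to a random oracle.

\section{Results and open questions}

We determine the error threshold in Tardos's conjecture, allowing the two formulas to have different widths and different errors. The next section collects our bounds in a table. For $a,b\ge0$, define
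\[
 \Psi(a,b)=\frac{a+b+\sqrt{a^2+6ab+b^2}}{2}.
\]
In particular, $\Psi(\delta,\delta)=(1+\sqrt2)\delta$ and $\Psi(\delta,0)=\delta$.

Our main result has two parts. Suppose that $f$ is within $\delta_1$ of a DNF of width $k$, and within $\delta_0$ of a CNF of width $\ell$. Then, for every $\gamma\in(0,1]$, a tree of depth at most $171k\ell/\gamma$ computes $f$ with error at most $(1+\gamma)\Psi(\delta_0,\delta_1)$ (Theorem~\ref{thm:upper}). The depth is independent of $n$, $\mu$, $\delta_0$ and $\delta_1$. Conversely, any error below $\min\{\Psi(\delta_0,\delta_1),1/2\}$ can require exponential depth, even under the uniform distribution (Theorem~\ref{thm:lower}). As an example, the bound~\eqref{eq:smyth} can be replaced by
\[
 D_{\varepsilon}(f)\le 705\,C_{\varepsilon/3}(f)^2 .
\]
Shallow trees beat random guessing whenever $\delta<(\sqrt2-1)/2\approx0.207$, and this constant cannot be increased.

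We then consider any number of verdicts, each with its own DNF of width $k$. If exactly one of the DNFs is satisfied with probability $1-d$, a tree of depth $O_\gamma(k^2)$ identifies it with probability at least $1-(2+\gamma)d$ (Theorem~\ref{thm:many}). The same argument proves Rudich's conjecture for every $\varepsilon<1/2$ (Corollary~\ref{cor:rudich}). These two proofs are in the appendix.

From Kahn et al.\ and Smyth we take the dual BKR inequality, and the idea of using it to show that querying one term tends to shorten others. We add three ingredients. The first is a weighted vote among sampled certificates. Its unproductive rounds can be charged to the inputs on which the formulas disagree, and this gives error $O(\delta)$ at a depth independent of $\delta$. The second is a refinement that makes the positive part of the conditional covariance of $g$ and $h$ small \emph{relative to $\delta$}. The third is an inequality that turns small covariance into the exact bound $\Psi$. Its equality case gives the lower bound.

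Some questions remain open. We do not know whether polynomial depth suffices at error exactly $\Psi(\delta_0,\delta_1)$, or what the right dependence on $\gamma$ is. For many verdicts our bounds do not match: the best factor lies between $e/(e-1)$ and $2$. Likewise, the threshold for $\varepsilon$ in Rudich's conjecture lies between $1/2$ and $1-1/e$.

\section{Table of Results}

\begin{table}[H]
\centering
\caption{Error achievable with quadratic depth, for fixed $\gamma>0$. Below the limit, exponential depth can be necessary. The first two limits are capped at $1/2$ and the third at $1$.}
\begin{tabular}{l|c|c}
 & achievable & limit\\ \hline
DNF and CNF, errors $\delta,\delta$ & $(1+\gamma)(1+\sqrt2)\delta$ [Sec.~\ref{sec:leaf}] & $(1+\sqrt2)\delta$ [Sec.~\ref{sec:lower}]\\ \hline
DNF and CNF, errors $\delta_1,\delta_0$ & $(1+\gamma)\Psi(\delta_0,\delta_1)$ [Sec.~\ref{sec:leaf}] & $\Psi(\delta_0,\delta_1)$ [Sec.~\ref{sec:lower}]\\ \hline
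many labels, defect $d$ & $(2+\gamma)d$ [Sec.~\ref{sec:many}] & $\frac{e}{e-1}d$ [Sec.~\ref{sec:manylower}]
\end{tabular}
\end{table}

\section{Further definitions and background}

Throughout, $\mu$ is a product distribution on $\bit^n$. We may assume that every bit takes both values with positive probability. A \emph{partial assignment} is a vector $\rho\in\{0,1,*\}^n$, and variable $i$ is \emph{free} in $\rho$ if $\rho_i=*$. We write $\mu_\rho$ for $\mu$ conditioned on agreement with $\rho$. It is a product distribution on the free variables. Two sets of variables \emph{overlap at $\rho$} if they share a variable that is free in $\rho$. We identify a node of a decision tree with the partial assignment that leads to it.

Our strategies query an unknown input $x\sim\mu$ and also draw random samples of their own. The distribution of a sample depends on $x$ only through the answers received so far. Hence, given the whole history of samples and answers, $x$ has distribution $\mu_\rho$, where $\rho$ records the answers. A randomized strategy is a distribution over decision trees, so a bound on an expected value for the strategy also holds for one of these trees.

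A \emph{labelled system} consists of a finite set $V$ of labels and a DNF $F_v$ for each $v\in V$. Let $A_v$ be the set of inputs satisfying $F_v$, and put
\[
 \Lambda(x)=\{v:x\in A_v\},\qquad U=\{x:|\Lambda(x)|=1\}.
\]
For each $x$ and each $v\in\Lambda(x)$, fix once and for all a term of $F_v$ that $x$ satisfies, and let $S_v(x)$ be its set of variables. For $x\in U$, we write $\lambda(x)$ for its only label and $S(x)$ for $S_{\lambda(x)}(x)$. The \emph{defect at $\rho$} is $d(\rho)=1-\mu_\rho(U)$, and the \emph{defect} of the system is $d=1-\mu(U)$. A tree \emph{decodes} $x$ if $x\in U$ and the tree outputs $\lambda(x)$. Otherwise it \emph{fails} on $x$.

A DNF $g$ and a CNF $h$ form a system with labels $1$ and $0$, where $F_1=g$ and $F_0=\neg h$. In this system $U=\{x:g(x)=h(x)\}$.

We use one outside result. A set $S$ of variables \emph{certifies} $x\in A$ if every input that agrees with $x$ on $S$ belongs to $A$.

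\begin{dualbkr}[Kahn, Saks and Smyth~\cite{KSS}]
Let $A,B$ be events in a finite product probability space with measure $\nu$, and let $x,y$ be independent samples from $\nu$. The probability that there are disjoint sets $S,T$ of coordinates such that $S$ certifies $x\in A$ and $T$ certifies $y\in B$ is at most $\nu(A\cap B)$.
\end{dualbkr}

We apply it in the following form.

\begin{lemma}\label{lem:bkr}
Let $\rho$ be a partial assignment, let $(I,J)$ be a partition of $V$, and let $x,y\sim\mu_\rho$ be independent. The probability that there are $v\in\Lambda(x)\cap I$ and $w\in\Lambda(y)\cap J$ such that $S_v(x)$ and $S_w(y)$ do not overlap at $\rho$ is at most
\[
 \mu_\rho\{z:\Lambda(z)\text{ meets both }I\text{ and }J\}.
\]
\end{lemma}

\begin{proof}
Work in the product space of the free variables, with $A=\bigcup_{v\in I}A_v$ and $B=\bigcup_{w\in J}A_w$. The free variables of $S_v(x)$ certify $x\in A$, because the other literals of that term are already satisfied by $\rho$. In the same way, the free variables of $S_w(y)$ certify $y\in B$. These two sets are disjoint, so the dual BKR inequality applies.
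\end{proof}

\section{A voting algorithm with linear error}

We first decode a labelled system with failure probability $O(d)$. Let $k\ge\ell\ge1$. Suppose that one distinguished label has a DNF of width at most $k$, and that all other labels have DNFs of width at most $\ell$. Split $U$ into the set $U'$ of inputs with the distinguished label and the remaining set $U''$.

In each round, Algorithm~\ref{alg:vote} samples an input $y$ consistent with the answers so far. It queries the true input on the certificate of $y$, and then votes for the label of $y$, whatever the answers were. The weight of the vote is the width bound for that label. One of the two sampling branches is always available, since $d(\rho)<1/2$ implies $\mu_\rho(U')+\mu_\rho(U'')>1/2$. In either branch, the set from which $y$ is drawn has $\mu_\rho$-measure at least $1/4$.

\begin{algorithm}[H]
\caption{Weighted Vote of Sampled Certificates}\label{alg:vote}
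\begin{algorithmic}
\STATE $\rho\gets *^n$, $W\gets0$
\WHILE{$W<4k\ell$}
 \IF{$d(\rho)\ge1/2$}
  \STATE stop early and output an arbitrary label
 \ELSIF{$\mu_\rho(U')\ge1/4$}
  \STATE draw $y$ from $\mu_\rho$ conditioned on $U'$; $c\gets k$
 \ELSE
  \STATE draw $y$ from $\mu_\rho$ conditioned on $U''$; $c\gets\ell$
 \ENDIF
 \STATE query $x$ on the free variables of $S(y)$ and record the answers in $\rho$
 \STATE give $c$ votes to $\lambda(y)$; $W\gets W+c$
\ENDWHILE
\RETURN a label with the most votes
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:vote}
Algorithm~\ref{alg:vote} makes at most $5k\ell$ queries and fails with probability at most $83d$. Hence some deterministic tree has the same guarantees.
\end{theorem}

\begin{proof}
A round of weight $c$ makes at most $c$ queries. The final total weight $W$ is at most $4k\ell+k\le5k\ell$.

Call a round \emph{opposed} if $x\in U$ and $\lambda(y)\ne\lambda(x)$. An opposed round is a \emph{hit} if $S(x)$ and $S(y)$ overlap at the start of the round, and a \emph{miss} otherwise.

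We first bound the weight of the hits. Each hit queries a new variable of $S(x)$. If $x\in U'$, there are at most $k$ hits, and each has weight $\ell$. If $x\in U''$, there are at most $\ell$ hits, and each has weight at most $k$. So the total weight of the hits is at most $k\ell$.

Next we bound the probability of a miss. For independent $x,y\sim\mu_\rho$, let $\mathcal M$ be the event that $x,y\in U$, that $\lambda(x)\ne\lambda(y)$, and that $S(x)$ and $S(y)$ do not overlap at $\rho$. Put each label in $I$ or $J$ independently and uniformly. A pair in $\mathcal M$ has $\lambda(x)\in I$ and $\lambda(y)\in J$ with probability $1/4$. For every partition, the bound in Lemma~\ref{lem:bkr} is at most $d(\rho)$. Averaging over partitions gives $\Pr[\mathcal M]\le4d(\rho)$. The algorithm conditions $y$ on a set of measure at least $1/4$. Therefore, given the history before a round,
\[
 \Pr[\text{the round is a miss}\mid\text{history}]
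 \le16\,d(\rho)=16\Pr[x\notin U\mid\text{history}].
\]
Let $c_t$ be the weight of round $t$, with $c_t=0$ if that round does not take place. It is determined by the history before the round. The total weight $M$ of the misses thus satisfies
\[
 \E M\le16\sum_t\E\bigl[c_t\mathbf 1_{x\notin U}\bigr]
 =16\,\E\bigl[W\mathbf 1_{x\notin U}\bigr]\le80k\ell d .
\]
By Markov's inequality, $\Pr[M\ge k\ell]\le80d$.

Given an early stop, $x\notin U$ has probability at least $1/2$. So an early stop has probability at most $2d$.

Finally, suppose that $x\in U$, that $M<k\ell$, and that there is no early stop. Then the opposed rounds have total weight less than $2k\ell\le W/2$, so $\lambda(x)$ receives a strict majority. The failure probability is at most $d+80d+2d=83d$.
\end{proof}

\section{The optimal error for a DNF and a CNF}

In this section $g$ is a DNF of width at most $k$ and $h$ is a CNF of width at most $\ell$, where $k,\ell\ge1$. We use the associated system, with $A_1=\{g=1\}$, $A_0=\{h=0\}$ and $d=\mu(g\ne h)$. Theorem~\ref{thm:vote} applies to it if we distinguish the label with the larger width bound.

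\subsection{Removing the Covariance}

If $f$ is far from constant and both formulas approximate it well, then $g$ and $h$ are positively correlated. We show that a shallow tree can remove almost all positive correlation. Let $\kappa(\rho)$ be the positive part of the covariance of $g$ and $h$ under $\mu_\rho$. Since $h=1-\mathbf 1_{A_0}$,
\[
 \kappa(\rho)=\max\bigl\{0,\ \mu_\rho(A_1)\mu_\rho(A_0)-\mu_\rho(A_1\cap A_0)\bigr\}.
\]

\begin{lemma}\label{lem:cov}
For every $\eta>0$, there is a decision tree of depth at most $5k\ell+k\ell/\eta$ such that the leaf $\rho$ reached by $x\sim\mu$ satisfies $\E\,\kappa(\rho)\le83\eta d$.
\end{lemma}

\begin{proof}
Start with the deterministic tree of Theorem~\ref{thm:vote}. For a leaf $\sigma$, let $\varphi(\sigma)$ be the failure probability of this tree under $\mu_\sigma$. Then $\E\,\varphi(\sigma)\le83d$. It suffices to attach to each $\sigma$ a subtree of depth at most $k\ell/\eta$ over whose leaves the mean of $\kappa$, under $\mu_\sigma$, is at most $\eta\varphi(\sigma)$.

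Suppose the output at $\sigma$ is $0$. The tree fails on every input in $A_1$ that reaches $\sigma$, so $\mu_\sigma(A_1)\le\varphi(\sigma)$. Let $x\sim\mu_\sigma$ and $\rho_0=\sigma$. In round $t=0,1,\dots$, draw $y\sim\mu_{\rho_t}$. If $y\in A_0$, query $x$ on the free variables of $S_0(y)$; otherwise do nothing. Let $\rho_{t+1}$ be the resulting partial assignment. Each round makes at most $\ell$ queries.

If $x\in A_1$, let $\Phi_t$ be the number of variables of $S_1(x)$ that are free in $\rho_t$. Otherwise let $\Phi_t=0$. This potential is nonnegative and never increases, and $\E\,\Phi_0\le k\varphi(\sigma)$. It drops by at least one whenever $x\in A_1$, $y\in A_0$, and $S_1(x)$ and $S_0(y)$ overlap at $\rho_t$. Given the history, $x$ and $y$ are independent samples from $\mu_{\rho_t}$. By Lemma~\ref{lem:bkr}, the conditional probability of a drop is at least $\kappa(\rho_t)$. Hence, for every $T$,
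\[
 \sum_{t=0}^{T-1}\E\,\kappa(\rho_t)\le k\varphi(\sigma).
\]
Take $T=\lceil k/\eta\rceil$. Some $t\le T-1<k/\eta$ has $\E\,\kappa(\rho_t)\le\eta\varphi(\sigma)$. Stopping after $t$ rounds and fixing the random choices gives the required subtree.

If the output at $\sigma$ is $1$, exchange the two labels, and exchange $k$ and $\ell$.
\end{proof}

\subsection{Choosing the Output at a Leaf}\label{sec:leaf}

The number $\Psi=\Psi(a,b)$ satisfies
\begin{equation}\label{eq:psi}
 \Psi\ge a+b,\qquad \Psi\cdot(\Psi-a-b)=ab,\qquad(\Psi+a)(\Psi+b)=2\Psi^2 .
\end{equation}
The function $\Psi$ is homogeneous of degree one and nondecreasing in each argument. It is also concave on the nonnegative quadrant. Indeed, with $\beta=3+2\sqrt2$ we have $a^2+6ab+b^2=(a+\beta b)(a+b/\beta)$, and the geometric mean of two nonnegative linear functions is concave.

\begin{lemma}\label{lem:leaf}
Let $f,g,h$ be $\bit$-valued random variables. Put $e_1=\Pr[f\ne g]$, $e_0=\Pr[f\ne h]$ and $p=\min\{\Pr[f=0],\Pr[f=1]\}$. Then
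\[
 p\le\Psi(e_0,e_1)+2\max\{0,\Cov(g,h)\}.
\]
\end{lemma}

\begin{proof}
Let $u=g-f$ and $v=h-f$, so that $\E|u|=e_1$ and $\E|v|=e_0$. Both $u$ and $v$ are nonnegative where $f=0$ and nonpositive where $f=1$. Thus $uv\ge0$ everywhere, and $\Cov(u,v)\ge-e_0e_1$. Since $|f-\E f|\le1-p$, we also have $\Cov(f,u)\ge-(1-p)e_1$ and $\Cov(f,v)\ge-(1-p)e_0$. As $\Var f=p(1-p)$, expanding $\Cov(f+u,f+v)$ gives
\[
 \Cov(g,h)\ge(1-p)(p-e_0-e_1)-e_0e_1 .
\]
Write $\Psi=\Psi(e_0,e_1)$. If $p\le\Psi$, there is nothing to prove. Otherwise $1-p\ge1/2\ge p>\Psi$, and~\eqref{eq:psi} gives
\begin{align*}
 \Cov(g,h)&\ge(1-p)(p-\Psi)+(1-p)(\Psi-e_0-e_1)-e_0e_1\\
 &\ge\tfrac12(p-\Psi)+\Psi\cdot(\Psi-e_0-e_1)-e_0e_1=\tfrac12(p-\Psi).\qedhere
\end{align*}
\end{proof}

Together, the two lemmas give our main upper bound.

\begin{theorem}\label{thm:upper}
Let $\mu$ be a product distribution on $\bit^n$, and let $f\colon\bit^n\to\bit$. Suppose $g$ is a DNF of width at most $k$ with $\mu(f\ne g)\le\delta_1$, and $h$ is a CNF of width at most $\ell$ with $\mu(f\ne h)\le\delta_0$, where $k,\ell\ge1$. For every $\gamma\in(0,1]$, there is a deterministic decision tree of depth at most $171k\ell/\gamma$ that disagrees with $f$ with probability at most $(1+\gamma)\Psi(\delta_0,\delta_1)$.
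\end{theorem}

\begin{proof}
Take the tree of Lemma~\ref{lem:cov} with $\eta=\gamma/166$. Its depth is at most $171k\ell/\gamma$. At each leaf $\rho$, output the more likely value of $f$ under $\mu_\rho$. Apply Lemma~\ref{lem:leaf} at every leaf and average. By the concavity and monotonicity of $\Psi$, the error is at most
\[
 \E\,\Psi\bigl(\mu_\rho(f\ne h),\,\mu_\rho(f\ne g)\bigr)+2\,\E\,\kappa(\rho)
 \le\Psi(\delta_0,\delta_1)+\gamma d .
\]
Finally, $d=\mu(g\ne h)\le\delta_0+\delta_1\le\Psi(\delta_0,\delta_1)$.
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:lower}

Lemma~\ref{lem:leaf} is tight when $g$ and $h$ are independent and $f=g\vee h$ is balanced. We realize this case with the tribes function of Ben-Or and Linial~\cite{BL} and its dual. A few additional bits scale the three errors down by a common factor.

\begin{theorem}\label{thm:lower}
Let $\delta_0,\delta_1\ge0$ and $0\le\varepsilon<\min\{\Psi(\delta_0,\delta_1),1/2\}$. There is a constant $c>0$ such that the following holds for all large $k$, under the uniform distribution. Some Boolean function $f$ is within $\delta_1$ of a DNF of width at most $k$ and within $\delta_0$ of a CNF of width at most $k$, and has $D_\varepsilon(f)>c\,2^k$.
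\end{theorem}

\begin{proof}
Scaling $\delta_0$ and $\delta_1$ down if necessary, assume that $\varepsilon<\Psi\le1/2$, where $\Psi=\Psi(\delta_0,\delta_1)$. Choose a dyadic rational $\alpha$ with $2\varepsilon<\alpha<2\Psi$. Let $Z$ be a Boolean function of some number $r$ of bits with $\Pr[Z=1]=\alpha$. Set
\[
 s=\frac12-\frac{\delta_1}{2\Psi},\qquad t=\frac12-\frac{\delta_0}{2\Psi}.
\]
By~\eqref{eq:psi}, we have $s,t\in[0,1/2]$ and $(1-s)(1-t)=1/2$.

Let $w=k-r$. Let $G$ be a DNF with $\lfloor2^w\ln\frac1{1-s}\rfloor$ terms, and let $H$ be a CNF with $\lfloor2^w\ln\frac1t\rfloor$ clauses. Each term and each clause uses its own block of $w$ new variables. If $s=0$ then $G\equiv0$, and if $t=0$ we take $H\equiv0$. As $k\to\infty$, we have $\Pr[G=1]\to s$ and $\Pr[H=1]\to t$. Define
\[
 f=Z\wedge(G\vee H),\qquad g=Z\wedge G,\qquad h=Z\wedge H .
\]
Then $g$ has a DNF of width at most $r+w=k$, and $h$ has a CNF of width at most $\max\{r,w\}\le k$. Moreover,
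\[
 \Pr[f\ne g]\to\alpha(1-s)t=\frac{\alpha}{2\Psi}\,\delta_1,
 \qquad
 \Pr[f\ne h]\to\alpha s(1-t)=\frac{\alpha}{2\Psi}\,\delta_0 .
\]
Since $\alpha<2\Psi$, each positive error bound is met for large $k$. If $\delta_1=0$, then $t=0$ and $f=g$. If $\delta_0=0$, then $s=0$ and $f=h$.

Choose $\xi\in(0,1/4)$ with $\alpha(1-\xi)(1/2-2\xi)>\varepsilon$, and consider a tree of depth at most $\xi2^w$. Fix any values of the first $r$ bits with $Z=1$. Whenever the tree queries a variable in a new block, reveal the whole block. Call a block \emph{decisive} if it satisfies its term of $G$ or falsifies its clause of $H$. Each newly revealed block is decisive with probability $2^{-w}$. So with probability at least $1-\xi$, no revealed block is decisive.

Condition on any complete history of this kind. It determines the output of the tree, and $G$ and $H$ are still independent. Each of $\Pr[G=1]$ and $\Pr[H=1]$ has changed by at most $\xi$, because at most $\xi2^w$ blocks have been removed. The conditional probability that $G\vee H=1$ is therefore within $2\xi+o(1)$ of $1/2$. Hence the error of the tree is at least
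\[
 \alpha(1-\xi)\bigl(1/2-2\xi-o(1)\bigr),
\]
which exceeds $\varepsilon$ for large $k$. The theorem follows with $c=\xi2^{-r}$.
\end{proof}

Taking $\delta_0=\delta_1$ in the last two theorems gives the threshold.

\begin{corollary}
Fix $\delta>0$ and $0\le\varepsilon<1/2$. If $\varepsilon>(1+\sqrt2)\delta$, then $D_\varepsilon(f)=O(C_\delta(f)^2)$ for every $f$ and every product distribution, with a constant that depends only on $\varepsilon/\delta$. If $\varepsilon<(1+\sqrt2)\delta$, then under the uniform distribution there are functions $f_k$ with $C_\delta(f_k)\le k$ and $D_\varepsilon(f_k)=\Omega(2^k)$.
\end{corollary}

\section{Many labels and Rudich's conjecture}\label{sec:many}

With many labels, an input may satisfy a large number of the DNFs, and a potential function cannot follow all of its certificates. It is enough to follow $O(\log(2/\gamma))$ of them. This gives the following theorem.

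\begin{theorem}\label{thm:many}
Consider a labelled system with defect $d$ whose DNFs have width at most $k$, where $k\ge1$. For every $\gamma\in(0,1]$, there is a decision tree of depth $O(k^2\gamma^{-1}\log^2(2/\gamma))$ that fails with probability at most $(2+\gamma)d$.
\end{theorem}

For example, let $\Pi^x\colon[N]\to[N]$ be a function each of whose values is computed with at most $k$ queries to a random oracle $x$. Suppose that a uniformly random $z\in[N]$ has exactly one preimage with probability $1-d$, taken over $x$ and $z$. For fixed $z$, the conditions $\Pi^x(v)=z$ form a labelled system of width at most $k$. The bound in Theorem~\ref{thm:many} is linear in the defect and its depth does not depend on the defect, so we may average over $z$. Thus $O_\gamma(k^2)$ oracle queries find a preimage of $z$ with probability at least $1-(2+\gamma)d$. In particular, negligible defect gives negligible failure probability.

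The main lemma in the proof also extends the range of Rudich's conjecture. For a term $t$ in a set $\mathcal T$ of terms, let $\Gamma(t)$ be the set of inputs that satisfy $t$ or some term of $\mathcal T$ sharing a variable with $t$.

\begin{corollary}\label{cor:rudich}
Let $0\le\varepsilon<1/2$, and suppose that exactly one term of $\mathcal T$ is satisfied with probability at least $1-\varepsilon$. Then some $t\in\mathcal T$ has
\[
 \mu(\Gamma(t))\ge\frac{1-2\varepsilon}{16m+2},
 \qquad\text{where } m=\Bigl\lceil\log_2\frac{16}{1-2\varepsilon}\Bigr\rceil .
\]
\end{corollary}

\appendix

\section{Proofs for Many Labels}

\subsection{A collision lemma}

Fix an order on $V$ and an integer $m\ge1$. Let $\Lambda_m(x)$ consist of the first $m$ labels of $\Lambda(x)$, or all of them if there are fewer. Say that $x$ and $y$ \emph{collide at $\rho$} if there are distinct labels $v\in\Lambda_m(x)$ and $w\in\Lambda_m(y)$ such that $S_v(x)$ and $S_w(y)$ overlap at $\rho$. This relation is symmetric. Define
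\[
 a(\rho)=\max_{v\in V}\mu_\rho\{x:\Lambda(x)=\{v\}\},
 \qquad
 \Delta(\rho)=\max\{0,\ 1-a(\rho)-2d(\rho)\}.
\]
The best output at $\rho$ fails with conditional probability $1-a(\rho)\le2d(\rho)+\Delta(\rho)$.

\begin{lemma}\label{lem:collide}
Two independent samples from $\mu_\rho$ collide at $\rho$ with probability at least $\Delta(\rho)/8-2^{1-m}d(\rho)$.
\end{lemma}

\begin{proof}
In this proof write $\nu=\mu_\rho$, and abbreviate $a(\rho)$, $d(\rho)$ and $\Delta(\rho)$ to $a$, $d$ and $\Delta$. We may assume that $\Delta>0$. Let $\pi$ be the collision probability. Put $u_v=\nu\{x:\Lambda(x)=\{v\}\}$ and $u=\sum_vu_v=1-d$.

Fix a partition $(I,J)$ of $V$. Let $P$ be the set of inputs $x$ for which $\Lambda_m(x)$ meets $I$, and let $Q$ be the set for which it meets $J$. Let $R$ be the set of inputs with more than $m$ labels whose first $m$ labels lie in a single part. If $x\in P$ and $y\in Q$ do not collide, then the pair $(x,y)$ is counted in Lemma~\ref{lem:bkr}. An input whose labels meet both parts lies in $P\cap Q$ or in $R$. Therefore
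\[
 \nu(P)\nu(Q)-\pi\le\nu(P\cap Q)+\nu(R).
\]
The sets $P\cap Q$ and $\overline P\cap\overline Q$ are disjoint and lie outside $U$, so the product of their measures is at most $d^2/4$. It follows that
\begin{align*}
 \nu(P)\nu(Q)-\nu(P\cap Q)
 &=\nu(P\setminus Q)\,\nu(Q\setminus P)-\nu(P\cap Q)\,\nu(\overline P\cap\overline Q)\\
 &\ge\Bigl(\sum_{v\in I}u_v\Bigr)\Bigl(\sum_{w\in J}u_w\Bigr)-\frac{d^2}4 .
\end{align*}

Now put each label in $I$ or $J$ independently and uniformly. The product of the two sums has mean $(u^2-\sum_vu_v^2)/4\ge u(u-a)/4$. The mean of $\nu(R)$ is at most $2^{1-m}d$. Hence
\[
 \pi\ge\frac{u(u-a)-d^2}{4}-2^{1-m}d .
\]
Since $\Delta>0$, we have $u-a=d+\Delta$. In particular $u>d$, and so $u>1/2$. Thus $u(u-a)-d^2=(u-d)d+u\Delta\ge\Delta/2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rudich}]
Give each term its own label, so that $d\le\varepsilon$, and take $\rho=*^n$. Let $\theta=\max_t\mu(\Gamma(t))$. Then $a(\rho)\le\theta$. If $x$ and $y$ collide, then $x\in\Gamma(t)$ for one of the at most $m$ terms $t\in\Lambda_m(y)$. So the collision probability is at most $m\theta$, and Lemma~\ref{lem:collide} gives
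\[
 m\theta\ge\frac{1-2\varepsilon-\theta}{8}-2^{1-m}\varepsilon
 \ge\frac{1-2\varepsilon}{16}-\frac\theta8 .
\]
Here we used $2^{1-m}\varepsilon\le2^{-m}\le(1-2\varepsilon)/16$. Rearranging gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

Let $m=\lceil\log_2(32/\gamma)\rceil$ and $T=\lceil2656\,mk/\gamma\rceil$. Put $K(x)=\bigcup_{v\in\Lambda_m(x)}S_v(x)$, so that $|K(x)|\le mk$.

Start with the deterministic tree of Theorem~\ref{thm:vote}, with $\ell=k$. Consider a leaf $\sigma$ with output $v^*$. Let $B=\{x:\Lambda(x)\ne\{v^*\}\}$ and $\varphi(\sigma)=\mu_\sigma(B)$. Over the leaf reached by a random input, $\E\,\varphi(\sigma)\le83d$.

Let $x\sim\mu_\sigma$ and $\rho_0=\sigma$. In round $t$, draw $y\sim\mu_{\rho_t}$, query $x$ on the free variables of $K(y)$, and call the result $\rho_{t+1}$. If $x\in B$, let $\Phi_t$ be the number of variables of $K(x)$ that are free in $\rho_t$. Otherwise let $\Phi_t=0$. This potential is nonnegative and never increases, and $\E\,\Phi_0\le mk\varphi(\sigma)$.

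A collision involves two distinct labels, so at least one of two colliding inputs lies in $B$. Given the history, $x$ and $y$ are independent and identically distributed. Hence the probability that they collide with $x\in B$ is at least half the collision probability. In that event the potential drops. By Lemma~\ref{lem:collide},
\[
 \E[\Phi_t-\Phi_{t+1}]\ge\frac{\E\,\Delta(\rho_t)}{16}-2^{-m}d(\sigma),
\]
where we used $\E\,d(\rho_t)=d(\sigma)$. Summing over $T$ rounds shows that some $t<T$ satisfies
\[
 \E\,\Delta(\rho_t)\le\frac{16mk\,\varphi(\sigma)}{T}+2^{4-m}d(\sigma).
\]
Stop after $t$ rounds, fix the random choices so that this bound still holds, and give the best output at each new leaf.

Do this for every $\sigma$. The resulting tree fails with probability at most
\[
 2d+\frac{16\cdot83\,mk}{T}\,d+2^{4-m}d\le(2+\gamma)d .
\]
Its depth is at most $5k^2+Tmk=O(k^2\gamma^{-1}\log^2(2/\gamma))$. \qed

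\subsection{A lower bound for many labels}\label{sec:manylower}

The standard tribes example limits any improvement of these two results.

\begin{proposition}
Let $0<d\le1-1/e$ and $0\le\varepsilon<\frac{e}{e-1}d$. There is $c>0$ such that, for all large $k$, some labelled system of width at most $k$ has defect at most $d$ under the uniform distribution, and every tree of depth at most $c\,2^k$ fails on it with probability greater than $\varepsilon$.
\end{proposition}

\begin{proof}
Choose a dyadic rational $\alpha$ with $\varepsilon<\alpha<\frac{e}{e-1}d$, and a function $Z$ of $r$ bits with $\Pr[Z=1]=\alpha$. Take $2^w$ disjoint blocks of $w=k-r$ new variables. Label $0$ holds when $Z=0$. For $1\le i\le2^w$, label $i$ holds when $Z=1$ and block $i$ is all ones. The defect tends to $\alpha(1-1/e)<d$.

Given $Z=1$, a tree succeeds only if it names an all-ones block. A tree of depth $D$ queries or names at most $D+1$ blocks. Each is all ones with probability $2^{-w}$, conditionally on the history before it is first queried or named. So the tree fails with probability at least $\alpha(1-(D+1)2^{-w})$. This exceeds $\varepsilon$ when $D\le c\,2^k$, for small enough $c$ and large $k$.
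\end{proof}

Without $Z$, the same $2^w$ terms satisfy $\mu(\Gamma(t))=2^{-w}$, and exactly one of them holds with probability tending to $1/e$. So the conclusion of Rudich's conjecture fails for every $\varepsilon>1-1/e$.

\end{document}
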